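# Perfect sets of mutually random reals without unbounded reals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brendle showed that a dominating real followed by a random real produces a perfect set of mutually random reals. We obtain such a set by a proper $\omega^\omega$-bounding forcing, so not even an unbounded real is needed. The tree can be given any prescribed subpolynomial lower bound on its growth, and this is optimal. We also show that a perfect set of random reals need not yield a perfect set of mutually random reals. These results answer questions of Brendle and of Brendle and Judah.

## 1. Introduction

Write $I_m=\{0,1\}^m$. For a tree $T\subseteq 2^{<\omega}$ and $\sigma\in T$, let $T_\sigma$ be the set of nodes of $T$ comparable with $\sigma$.

A perfect tree $T$ is a *tree of mutually random reals over $V$* if, for every $d$, no $d$-tuple of distinct branches of $T$ lies in a Borel null subset of $(2^\omega)^d$ coded in $V$. Equivalently, each branch is random over $V$ together with finitely many other branches. This property persists in larger models by $\Pi^1_1$-absoluteness.

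### Previous results

Cichoń observed that random forcing adds no perfect set of random reals [2, 2.1]. Bartoszyński and Judah [2, 2.7] obtained such a set from a dominating real followed by a random real. Brendle strengthened their result.

**Theorem A** (Brendle [4]). *If $W\supseteq V$ contains a dominating real over $V$ and $r$ is random over $W$, then $W[r]$ contains a perfect tree of mutually random reals over $V$.*

The other construction in [4] adds a Cohen real. Shelah [6, 3.1] showed that a perfect set of random reals implies that there is a dominating real or that the old reals are null. Brendle and Judah [5, Theorem 1] added a perfect set of random reals, with no mutuality requirement, without adding a dominating real.

These are the strongest earlier results I know on what such sets require. They left the following questions, for which I know of no published solution.

1. Does a perfect set of mutually random reals imply a dominating real, or at least an unbounded real? [4, Question 2.7 (general form) and Question 2.9]
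2. Does a perfect set of random reals imply an unbounded real? [5, Question 3]
3. Is $\mathfrak d<\mathrm{wcov}(\mathcal N)$ consistent? Here $\mathrm{wcov}(\mathcal N)$ is the least number of null sets whose union meets every perfect set. [5, Question 3′, first part]
4. Does a perfect set of random reals imply a perfect set of mutually random reals? [4, Question 2.8]

### New results

By Cichoń's observation, the dominating real cannot simply be deleted from Theorem A. We replace the two-step extension by one that has no unbounded real and satisfies a stronger conclusion.

Given $0=\ell_0<\ell_1<\cdots$, an *$\ell$-tree* is a nonempty tree without terminal nodes in which each node of length $\ell_n$ has exactly two extensions of length $\ell_{n+1}$.

**Theorem 1.** *Suppose $(\ell_{n+1}-\ell_n)^{1/n}\to\infty$. There is a proper $\omega^\omega$-bounding forcing of size at most $\mathfrak c$ that adds an $\ell$-tree of mutually random reals.*

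Thus questions 1 and 2 have negative answers. The construction also attains the best possible growth.

**Theorem 2.** *For a nondecreasing $\psi:\omega\to\omega\setminus\{0\}$ in $V$, the following are equivalent.*

* (a) *$\log\psi(m)/\log m\to0$.*
* (b) *Some proper $\omega^\omega$-bounding extension contains a perfect tree $T$ of mutually random reals over $V$ such that, for each $\sigma\in T$, we have $|T_\sigma\cap I_m|\ge\psi(m)$ for almost all $m$.*
* (c) *Some outer model of $V$ contains such a tree.*

For trees whose individual branches are Martin-Löf random, the possible branching rates were determined by Barmpalias and Zhang [1]. Theorem 2 concerns all finite tuples of branches.

Theorem A yields Mycielski's theorem on independent perfect sets for fewer than $\min\{\mathfrak b,\mathrm{cov}(\mathcal N)\}$ null relations. Consistently, it holds even for $\mathfrak d$ many. This answers question 3.

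**Corollary 3.** *It is consistent that $\mathfrak d=\aleph_1$ and that, for any null sets $N_\alpha\subseteq(2^\omega)^{d_\alpha}$ $(\alpha<\omega_1)$, some perfect set has no tuple of distinct elements in any $N_\alpha$. In particular, $\mathfrak d<\mathrm{wcov}(\mathcal N)$ is consistent.*

Finally, question 4 has a negative answer.

**Theorem 4.** *The forcing of Brendle and Judah [5], which adds a perfect set of random reals, adds no perfect set in which every two distinct elements are mutually random.*

### Method and credit

We take weak limits of the constraints that sets of positive measure impose on finite trees. The limits form compact sets closed under multiplication, and this allows a fusion with finitely many choices at each step.

Compactness arguments against dominating reals appear in Miller [10] and in [5]. Our fusion is modelled on tree forcings with norms [3, Chapter 7]. Lemma 6 uses the Cauchy–Schwarz argument behind Erdős's box theorem [7]. The negative half of Theorem 2 follows the pattern of the arguments of Cichoń and Shelah cited above. Lemma 12 is a variant of the Erdős–Rado canonical theorem [8].

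## 2. Stems, tests and promises

Fix $\ell$ as in Theorem 1. For a nondecreasing unbounded $\rho:\omega\to\omega$ with $\rho(n)\le n$, put
$$a_n=4\cdot2^{2^{\rho(n)}},\qquad \Lambda_0=1,\qquad \Lambda_{n+1}=a_n\Lambda_n .$$
For $n\geq 1$ we have $n+\Lambda_{n+1}\le a_n^{3n}$. So we can fix a sufficiently slowly growing $\rho$ and a number $n_0$ such that
$$\ell_{n+1}-\ell_n\ge n+\Lambda_{n+1}\qquad(n\ge n_0).\tag{1}$$

### Stems

A *stem of height $|t|=n$* is a family $t=(t_v)_{v\in I_n}$ of strings of length $\ell_n$ such that, for all $k\le n$ and $v,w\in I_n$,
$$t_v{\restriction}\ell_k=t_w{\restriction}\ell_k\iff v{\restriction}k=w{\restriction}k .$$
Truncation gives a stem $t{\restriction}k$ of height $k$. Write $s\sqsubseteq t$ if $s$ is a truncation of $t$. There are finitely many stems of each height.

Let $X_t=\prod_{v\in I_n}[t_v]$, with its normalized product measure $\mu_t$.

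A *section* is a map $\varphi:I_k\to I_n$ with $v\subseteq\varphi(v)$ for all $v$. For $s\sqsubseteq t$ and Borel $B\subseteq X_s$, define
$$B^t=\{x\in X_t:\ x\circ\varphi\in B\text{ for every section }\varphi:I_{|s|}\to I_{|t|}\}.$$
Clearly $(B\cap C)^t=B^t\cap C^t$. Also $(B^t)^u=B^u$ for $s\sqsubseteq t\sqsubseteq u$, because the sections $I_{|s|}\to I_{|u|}$ are exactly the composites of sections through $I_{|t|}$.

### Tests

Give $\{f\in L^2(\mu_t):0\le f\le1\}$ the weak topology, in which it is compact and metrizable. Let $\mathcal Z_s$ be the product of these spaces over all $t\sqsupseteq s$. It is compact and metrizable too.

For $k\le|s|$, let $\mathcal W_{s,k}\subseteq\mathcal Z_s$ be the closure of the set of *basic tests*
$$(1_{B^t})_{t\sqsupseteq s},\qquad B\subseteq X_{s\restriction k}\text{ Borel}.$$
Members of $\mathcal W_{s,k}$ are called *tests*. Inequalities between functions are understood almost everywhere, and $\int g_t$ means $\int g_t\,d\mu_t$.

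**Lemma 5.**

1. *If $s\sqsubseteq t$ and $k\le k'\le|t|$, restriction maps $\mathcal W_{s,k}$ into $\mathcal W_{t,k'}$.*
2. *$\mathcal W_{s,k}$ is closed under coordinatewise multiplication.*

*Proof.* Restriction is continuous. It sends basic tests to basic tests, since $B^u=(B^{t\restriction k'})^u$ for $u\sqsupseteq t$. This proves part 1.

Products of basic tests are basic, and multiplication by a fixed element of $\mathcal Z_s$ is continuous. Taking the closure in one factor shows that a basic test times a test is a test. Taking the closure in the other factor proves part 2. ∎

**Lemma 6.** *Let $|s|=n$, $g\in\mathcal W_{s,k}$ and $d=2^k$. Some $t\sqsupseteq s$ of height $n+1$ satisfies*
$$\int g_t\ \ge\ \Big(\int g_s\Big)^{2^d}-2^{\,n-(\ell_{n+1}-\ell_n)} .$$

*Proof.* There are finitely many candidates for $t$, so the assertion is a closed condition on $g$. We may therefore assume that $g$ is the basic test given by some $B\subseteq X_{s\restriction k}$.

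Group the coordinates of $X_s$ into $d$ blocks according to the first $k$ bits of their indices. Choose $x^0,x^1\in X_s$ independently at random. For $e:I_k\to\{0,1\}$, let $x^e$ agree with $x^{e(v)}$ on block $v$. Applying Cauchy–Schwarz once for each block gives
$$\Pr(x^e\in B^s\text{ for all }e)\ge\mu_s(B^s)^{2^d}.\tag{2}$$

Put $z_{w^\frown i}=x^i_w$ for $w\in I_n$ and $i<2$. Let $t$ be the family of restrictions of the coordinates of $z$ to $\ell_{n+1}$. This is a stem extending $s$ unless some $x^0_w$ and $x^1_w$ agree up to $\ell_{n+1}$. That has probability at most $2^{n-(\ell_{n+1}-\ell_n)}$. Conditional on obtaining a given stem $t$, the point $z$ has law $\mu_t$.

Suppose that $t$ is a stem and the event in (2) holds. Any section $I_k\to I_{n+1}$ has the form $\varphi(v)=\varphi'(v)^\frown e(v)$, and then $z\circ\varphi=x^e\circ\varphi'\in B$. Thus $z\in B^t$. Averaging over $t$ proves the lemma. ∎

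### Promises

A *promise* is a pair $q=(s,g)$ with $|s|\ge n_0$ and $g\in\mathcal W_{s,\rho(|s|)}$ whose *cost*
$$c(q)=\frac{-\log_2\int g_s}{\Lambda_{|s|}}$$
is at most $1$. Let $Q$ be the set of promises. It is nonempty, as the constant test $1$ shows, and it has size at most $\mathfrak c$. Order it by
$$(t,h)\le(s,g)\iff t\sqsupseteq s\text{ and }h_u\le g_u\text{ for all }u\sqsupseteq t .$$

A *pure extension* of $q$ is a promise $r\le q$ with the same stem. For $j\ge1$, a promise is *$j$-deep* if its stem has height at least $j$ and its cost is at most $1/j$.

**Lemma 7.** *Every promise has a $j$-deep extension, for every $j\ge1$.*

*Proof.* Let $(s,g)$ have height $n$ and cost $c$. By Lemma 6 and (1), some $t\sqsupseteq s$ of height $n+1$ satisfies
$$\int g_t\ge2^{-c\Lambda_{n+1}/4}-2^{-\Lambda_{n+1}}\ge\tfrac12\,2^{-c\Lambda_{n+1}/4}.$$
The second inequality uses $c\le1$ and $\Lambda_{n+1}\ge8$. By Lemma 5, restricting $g$ gives a promise with stem $t$ that extends $(s,g)$. Its cost is at most $c/4+1/\Lambda_{n+1}<1$. When this step is iterated, the costs tend to $0$. ∎

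## 3. The forcing

Let $\mathbb K$, ordered by inclusion, consist of the nonempty sets $K\subseteq Q$ such that:

* **(K1)** every pure extension of a member of $K$ belongs to $K$;
* **(K2)** every member of $K$ has a $j$-deep extension in $K$, for every $j\ge1$.

By Lemma 7, $Q\in\mathbb K$. If $q\in K\in\mathbb K$, then $K|q=\{r\in K:r\le q\}$ is a condition below $K$.

**Lemma 8.** *Let $L,K_1,\dots,K_p\in\mathbb K$. If, for some $j$, all $j$-deep members of $L$ lie in $K_1\cup\dots\cup K_p$, then $L$ is compatible with some $K_i$.*

*Proof.* Use induction on $p$. For $p=0$ the hypothesis contradicts (K2).

Let $p>0$. If $L\cap K_p$ is a condition, we are done. If it is empty, apply the induction hypothesis. Otherwise it satisfies (K1) but fails (K2). So for some $j'$, some $r\in L\cap K_p$ has no $j'$-deep extension in $L\cap K_p$. All $\max(j,j')$-deep members of $L|r$ then lie in $K_1\cup\dots\cup K_{p-1}$. Apply the induction hypothesis to $L|r$. ∎

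The next lemma is the key step.

**Lemma 9.** *Let $q\in K\in\mathbb K$, let $D\subseteq\mathbb K$ be dense, and let $j\ge1$. There is a finite set $E$ of pairs $(q',K')$, with $q'\in K'\in D$ and $K'\subseteq K$, such that the following holds. Every pure extension of $q$ has a $j$-deep extension that is a pure extension of $q'$ for some $(q',K')\in E$.*

*Proof.* Write $q=(s,g)$. The pure extensions of $q$ are the pairs $(s,f)$ with $f$ in the compact set
$$P=\Big\{f\in\mathcal W_{s,\rho(|s|)}:\ f_u\le g_u\text{ for all }u\sqsupseteq s,\ \ \int f_s\ge2^{-\Lambda_{|s|}}\Big\}.$$

Fix $f\in P$. By (K1), $(s,f)\in K$. Choose $K_f\in D$ below $K|(s,f)$, and choose a $3j$-deep promise $q_f=(t,h)\in K_f$. Since $0\le h_t\le f_t$,
$$\int h_tf_t\ \ge\ \int h_t^2\ \ge\ \Big(\int h_t\Big)^2\ >\ 2^{-\Lambda_{|t|}/j}.$$
Hence
$$O_f=\Big\{f'\in P:\int h_tf'_t>2^{-\Lambda_{|t|}/j}\Big\}$$
is an open neighbourhood of $f$ in $P$.

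For $f'\in O_f$, Lemma 5 shows that $(t,(h_uf'_u)_{u\sqsupseteq t})$ is a $j$-deep promise. It extends $(s,f')$ and is a pure extension of $q_f$.

Cover $P$ by finitely many sets $O_f$, and let $E$ consist of the corresponding pairs $(q_f,K_f)$. ∎

**Lemma 10.** *$\mathbb K$ is proper and $\omega^\omega$-bounding, and it has a dense subset of size at most $\mathfrak c$.*

*Proof.* Let $K\in\mathbb K$, and let $D_1,D_2,\dots$ be dense sets. Choose $q_0\in K$ and put $E_0=\{(q_0,K)\}$. Given the finite set $E_{j-1}$, apply Lemma 9 with $D_j$ and $j$ to each of its pairs. Let $E_j$ be the union of the resulting finite sets.

Let $K^*$ be the set of all pure extensions of promises that occur as first coordinates in $\bigcup_jE_j$. Then $K^*\subseteq K$, and $K^*$ satisfies (K1). Any pure extension of a promise from $E_{j-1}$ has a $j$-deep extension that is a pure extension of a promise from $E_j$. Iterating this gives (K2). So $K^*$ is a condition.

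For $j\ge1$, let $A_j\subseteq D_j$ be the finite set of second coordinates of $E_j$. We claim that
$$A_j\text{ is predense below }K^*.\tag{3}$$
For $i\ge j$, every member of $A_i$ is contained in a member of $A_j$. By (K1), all pure extensions of promises from $E_i$ therefore lie in $\bigcup A_j$. The promises from $E_0,\dots,E_{j-1}$ have bounded height. So all sufficiently deep members of $K^*$ lie in $\bigcup A_j$. Applying Lemma 8 to an arbitrary condition $L\subseteq K^*$ proves (3).

For bounding, let $\dot f$ name an element of $\omega^\omega$, and let $D_j$ consist of the conditions deciding $\dot f(j-1)$. By (3), $K^*$ forces a ground-model bound on $\dot f$.

For properness, let $M$ be a countable elementary submodel of a large $H(\theta)$ containing $K$ and the parameters of $\mathbb K$. Let the $D_j$ enumerate the dense sets in $M$. By elementarity, each $E_j$ can be chosen in $M$. Then $A_j\subseteq D_j\cap M$, so $K^*$ is $M$-generic by (3).

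Finally, $K^*$ is determined by a countable subset of $Q$. There are at most $\mathfrak c$ conditions of this form. ∎

Say that $K$ *follows* a stem $t$ if the stem of every member of $K$ extends $t$. For each $n$, the conditions that follow some stem of height $n$ are dense: pass to $K|q$ for a sufficiently deep $q\in K$. Conditions following different stems of the same height are disjoint, hence incompatible.

A generic filter $G$ therefore determines stems $t^0\sqsubseteq t^1\sqsubseteq\cdots$ with $|t^n|=n$. The initial segments of their strings form an $\ell$-tree $T$.

**Lemma 11.** *$T$ is a tree of mutually random reals over $V$.*

*Proof.* In $V$, fix a Borel null set $N\subseteq(2^\omega)^d$, a number $k$, and a condition $K$. It suffices to find $K'\subseteq K$ forcing that $N$ contains no $d$-tuple of branches with pairwise distinct restrictions to $\ell_k$.

Choose $q=(t,g)\in K$ with $\rho(|t|)\ge k$ and $c(q)\le1/2$. Put $s=t{\restriction}k$. Let $N'$ be the set of $x\in X_s$ such that $(x_{v_1},\dots,x_{v_d})\in N$ for some distinct $v_1,\dots,v_d\in I_k$. This is a null set.

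For each section $\varphi$, the map $x\mapsto x\circ\varphi$ sends $\mu_t$ to a measure bounded by a constant multiple of $\mu_s$. Thus $\mu_t(F^t)\to1$ as $\mu_s(F)\to1$. Since $c(q)<1$, we can choose a closed $F\subseteq X_s\setminus N'$ with
$$\int g_t1_{F^t}\ge2^{-\Lambda_{|t|}}.$$
By Lemma 5, $q'=(t,(g_u1_{F^u})_{u\sqsupseteq t})$ is a pure extension of $q$. Put $K'=K|q'$.

Suppose $K'\in G$. In $V[G]$, let $x\in X_s$ have all its coordinates in $[T]$. We show that $x\in F$.

Given $n\ge k$, choose $L\in G$ below $K'$ that follows $t^n$, and choose $(u,h)\in L$. Since $0\ne h_u\le1_{F^u}$, there is a point $z\in F^u$. Since $u\sqsupseteq t^n$, there is a section $\varphi:I_k\to I_{|u|}$ such that
$$u_{\varphi(v)}{\restriction}\ell_n=x_v{\restriction}\ell_n\qquad(v\in I_k).$$
So $z\circ\varphi\in F$ agrees with $x$ up to $\ell_n$ in every coordinate. As $n$ is arbitrary and $F$ is closed, $x\in F$.

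By absoluteness, $F\cap N'=\emptyset$ in $V[G]$. Every $d$-tuple of branches with distinct restrictions to $\ell_k$ can be completed to a point $x$ as above. Hence no such tuple lies in $N$. ∎

Lemmas 10 and 11 prove **Theorem 1**.

**Proof of Corollary 3.** Over a model of GCH, iterate the forcing of Theorem 1 with countable support for $\omega_2$ steps. We use two standard theorems of Shelah [9, Chapters III and VI].

* Countable support iterations of proper $\omega^\omega$-bounding forcings are proper and $\omega^\omega$-bounding.
* Over CH, a countable support iteration of length $\omega_2$ of proper forcings of size at most $\mathfrak c$ is $\aleph_2$-cc, and any $\aleph_1$ reals of the extension lie in a common intermediate model.

The first gives $\mathfrak d=\aleph_1$. Given the sets $N_\alpha$, cover them by Borel null sets. By the second theorem, all the Borel codes lie in an intermediate model. The tree added at the next step is as required. ∎

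## 4. The optimal growth rate

**Proof of Theorem 2.** The implication (b)⇒(c) is trivial.

**(a)⇒(b).** For each integer $b\ge2$, we have $\psi(b^n)\le2^{n/2}$ for almost all $n$. So there is a nondecreasing unbounded sequence of integers $b_n\ge2$ with $\psi(b_n^n)\le2^{n/2}$ for almost all $n$.

Put $\ell_n=b_n^n-1$. Then $\ell_{n+1}-\ell_n\ge b_n^n$, so Theorem 1 provides an $\ell$-tree $T$. Let $\sigma\in T$ have length at most $\ell_k$. For all large $n$ and all $m$ with $\ell_n\le m<\ell_{n+1}$,
$$|T_\sigma\cap I_m|\ge2^{n-k}\ge2^{(n+1)/2}\ge\psi(\ell_{n+1})\ge\psi(m).$$

**(c)⇒(a).** Suppose (a) fails. Then for some $\alpha>0$ there are infinitely many $m$ with $\psi(m)\ge m^\alpha$. Work in $V$, and fix $d$ with $\alpha(d-1)>1$.

Given $j$, take such an $m$ and put $k=\lceil m^\alpha\rceil\le\psi(m)$. Form $U\subseteq(I_m)^d$ by including each tuple independently with probability $2^{-j-1}$. With probability at least $1/2$, the density of $U$ is at most $2^{-j}$. The probability that $U$ misses some product of $d$ sets of size $k$ is at most
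$$2^{mkd}\exp(-2^{-j-1}k^d).$$
This tends to $0$ as $m\to\infty$, because $k^{d-1}/m\to\infty$.

So there are $m_0<m_1<\cdots$ and sets $U_j\subseteq(I_{m_j})^d$ of density at most $2^{-j}$ such that $U_j$ meets every product of $d$ subsets of $I_{m_j}$ of size at least $\psi(m_j)$. Let $[U_j]$ be the corresponding clopen subset of $(2^\omega)^d$. Then
$$N=\bigcap_i\bigcup_{j\ge i}[U_j]$$
is a null set coded in $V$.

Now let $T$ be as in (c), and choose pairwise incomparable $\sigma_1,\dots,\sigma_d\in T$. By the growth assumption, every nonempty relatively open subset of $[T_{\sigma_1}]\times\dots\times[T_{\sigma_d}]$ meets $[U_j]$ for almost all $j$. By the Baire category theorem, this product meets $N$. That contradicts mutual randomness. ∎

## 5. Random versus mutually random

### A combinatorial lemma

A function $a$ on a box $Y_1\times\dots\times Y_d$ is *canonical* if there is $J(a)\subseteq\{1,\dots,d\}$ such that $a(y)=a(y')$ holds exactly when $y$ and $y'$ agree on $J(a)$.

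**Lemma 12.** *For all $d\ge0$, $r\ge1$ and $M\ge3$ there are finite nonempty sets $\Omega_1,\dots,\Omega_d$ with the following property. Given any $r$ functions on $\prod_i\Omega_i$, there is a probability distribution on boxes $Y=\prod_iY_i$, with $Y_i\subseteq\Omega_i$ and $|Y_i|=M$, such that:*

1. *all $r$ functions are canonical on every box in the support;*
2. *whenever $Z_i\subseteq\Omega_i$ and $|Z_i|\ge|\Omega_i|/4$ for all $i$,*
$$\Pr\big(|Z_i\cap Y_i|\ge M/16\text{ for all }i\big)\ge16^{-d}.$$

*Proof.* Use induction on $d$. The case $d=0$ is trivial. Take $\Omega_1,\dots,\Omega_{d-1}$ for the parameters $(d-1,2r,M)$, and let $x,x'$ range over their product.

Let $\Omega_d$ be a large finite linear order. Colour a pair $y<y'$ by the truth values of all the equalities
$$a(x,y)=a(x',y),\qquad a(x,y')=a(x',y'),\qquad a(x,y)=a(x',y'),$$
where $a$ ranges over the given functions. The number of colours is bounded independently of $\Omega_d$. By repeated use of Ramsey's theorem, if $\Omega_d$ is large enough, then at least $7/8$ of it is covered by disjoint homogeneous sets of size $M$. Call these sets *blocks*.

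Each block $H$ has two properties.

* Whether $a(x,y)=a(x',y)$ does not depend on $y\in H$. This follows from homogeneity and $M\ge3$.
* If $a(x,y)=a(x',y')$ for some distinct $y,y'\in H$, then $a(x,\cdot)$ and $a(x',\cdot)$ are constant on $H$.

For the second property, assume by symmetry that $y<y'$. The equality then holds for all increasing pairs from $H$. For $y_1<y_2<y_3$ in $H$ we get
$$a(x,y_2)=a(x',y_3)=a(x,y_1)=a(x',y_2),$$
and homogeneity gives constancy.

Fix $y_0\in H$. Let $\chi_a(x)\in\{0,1\}$ indicate whether $a(x,\cdot)$ is constant on $H$. Apply the induction hypothesis to the $2r$ functions $a(\cdot,y_0)$ and $\chi_a$, obtaining a random box $Y'$.

Each $\chi_a$ is canonical on $Y'$ and takes fewer than $M$ values, so it is constant there. If its value is $1$, then $a$ is canonical on $Y'\times H$ with $J(a)=J(a(\cdot,y_0))$. If its value is $0$, the two properties show that $a$ is canonical with $J(a)=J(a(\cdot,y_0))\cup\{d\}$.

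Now choose $H$ uniformly among the blocks, and then choose $Y'$ as above. The average density of $Z_d$ in a block is at least $1/8$. So its density in $H$ is at least $1/16$ with probability at least $1/16$. The induction hypothesis completes the proof. ∎

### Proof of Theorem 4

We use a dense part $\mathbb P$ of the forcing in [5, 1.4]. Conditions are pairs $(B,n)$, where $B\subseteq2^\omega$ is closed and nonempty, and every basic open set that meets $B$ meets it in positive measure. Write $B{\restriction}n=\{x{\restriction}n:x\in B\}$. The order is
$$(C,n')\le(B,n)\iff C\subseteq B,\quad n'\ge n,\quad C{\restriction}n=B{\restriction}n .$$
This forcing adds a perfect set of random reals [5].

The *pieces* of $(B,n)$ are the sets $B\cap[s]$ for $s\in B{\restriction}n$. Call a condition *thick* if each piece $B\cap[s]$ has relative measure at least $1/2$ in $[s]$. Thick conditions are dense, by the Lebesgue density theorem.

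Let $\dot S$ be a name for a perfect tree. Suppose, towards a contradiction, that some condition forces all pairs of distinct branches of $\dot S$ to avoid every ground-model null set.

**Step 1: a uniform statement.** *There are $n$, a set $t\subseteq I_n$, strings $\sigma,\tau$, and $\varepsilon\in(0,1)$ with the following property. For every $m$ and every $U\subseteq I_m\times I_m$ of density at most $\varepsilon$, some thick condition $(F_U,n)$ with $F_U{\restriction}n=t$ forces*
$$\sigma,\tau\in\dot S\quad\text{and}\quad(\dot S_\sigma\times\dot S_\tau)\cap U=\emptyset.\tag{4}$$

Suppose not. List all quadruples $(n,t,\sigma,\tau)$, each infinitely often. For the $i$-th entry choose a counterexample $U_i$ of density at most $2^{-i-1}$. Then $\limsup_i[U_i]$ is null.

Pass to an extension in which $S$ has the assumed property. For incomparable $\sigma_0,\tau_0\in S$, the compact set $[S_{\sigma_0}]\times[S_{\tau_0}]$ misses $\limsup_i[U_i]$. By the Baire category theorem, there are $\sigma,\tau\in S$ and $j$ such that $[S_\sigma]\times[S_\tau]$ misses $[U_i]$ for every $i\ge j$. Some thick condition $(B,n)$ forces this. Any $i\ge j$ assigned to $(n,B{\restriction}n,\sigma,\tau)$ gives a contradiction.

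Fix the objects of Step 1, and fix $k$ with $(1-\varepsilon/4)^{k/16}\le1/4$.

**Step 2: finitely many conditions.** Let $D$ be the dense set of conditions that force, for some specified $m_0$, the statement "if $\sigma,\tau\in\dot S$, then $\dot S_\sigma$ and $\dot S_\tau$ each have at least $k$ nodes of length $m_0$".

Let $\mathcal F\subseteq L^2(2^\omega)$ be the weakly compact set of functions $0\le f\le1$ whose average on each $[s]$, $s\in t$, is at least $1/2$.

For $f\in\mathcal F$, the set $\{f>1/3\}$ has positive measure in each such $[s]$. So there is a condition $(B,n)$ with $B{\restriction}n=t$ and $B\subseteq\{f>1/3\}$. Extend it to some $p\in D$. Then $f$ has average greater than $1/3$ on every piece of $p$, and this is a weakly open property of $f$.

By compactness, there is a finite set $\mathcal C\subseteq D$ of conditions $(C,n')$, with $n'\ge n$ and $C{\restriction}n=t$, such that
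$$\text{each }F_U\text{ has relative measure }>1/3\text{ in all pieces of some }p(U)\in\mathcal C.\tag{5}$$
Let $X^p_1,\dots,X^p_{d_p}$ be the pieces of $p\in\mathcal C$, each with its normalized measure.

**Step 3: reading off nodes.** *For all sufficiently large $m$ and each $p\in\mathcal C$, there are measurable functions*
$$a_1,\dots,a_k,b_1,\dots,b_k:\prod_iX_i^p\to I_m$$
*with the following properties. At each point, the values of the $a_u$ are distinct, and so are those of the $b_v$. For almost every $x$ and every $U\subseteq I_m\times I_m$ of density at most $\varepsilon$,*
$$x_i\in F_U\text{ for all }i\quad\Longrightarrow\quad(a_u(x),b_v(x))\notin U\text{ for all }u,v.\tag{6}$$

Take $m$ above all the relevant $m_0$, with $2^m\ge k$, and write $p=(C,n')$. For this $m$ there are finitely many sets $F_U$. Partition each piece into the atoms they generate.

For each choice of atoms $A_i\subseteq X_i^p$ of positive measure, take a condition $(C',n')\le p$ with $C'\subseteq\bigcup_iA_i$. It extends $(F_U,n)$ whenever all $A_i$ are contained in $F_U$.

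If there is at least one such $U$, then $(C',n')$ forces $\sigma,\tau\in\dot S$. Some extension of it decides $k$ distinct nodes of length $m$ in each of $\dot S_\sigma$ and $\dot S_\tau$. Use these nodes as the values on $\prod_iA_i$. Then (4) gives (6) there. At all remaining points, use any fixed distinct values.

**Step 4: a random experiment.** Put $d=\max_pd_p$, $\delta=\frac12\,144^{-d}$ and $\eta=\delta/(2|\mathcal C|)$. Make the following choices in order.

* Choose $M\ge3$ with $2^{-M}<\eta$ and $2^{dM}(1-\varepsilon/4)^{(M/16)^2}<\eta$.
* For $p\in\mathcal C$, take $\Omega^p=\prod_i\Omega_i^p$ from Lemma 12 for $(d_p,2k,M)$.
* Choose $\theta>0$ with $2k|\Omega^p|^2\theta<\eta$ for all $p$.
* Choose $m$ as in Step 3, with $2k|\mathcal C|/\theta\le(\varepsilon/4)2^m$.

Let $H\subseteq I_m$ be the set of values that at least one of the $2k|\mathcal C|$ functions of Step 3 takes with probability greater than $\theta$. Then $|H|\le(\varepsilon/4)2^m$.

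Form $R\subseteq I_m\times I_m$ by including each pair independently with probability $\varepsilon/4$, and put
$$U=R\cup(H\times I_m)\cup(I_m\times H).$$
Independently, for all $p$ and $i$, assign to each element of $\Omega_i^p$ an independent random point of $X_i^p$. Through this sample, regard the $2k$ functions belonging to $p$ as functions on $\Omega^p$. Choose a box $Y^p$ for them by Lemma 12. The sample and the boxes are independent of $R$.

Let $\mathcal E_p$ be the event that there are sets $Z_i\subseteq Y_i^p$ with $|Z_i|\ge M/16$ such that
$$(a_u(y),b_v(y))\notin U\qquad\text{for all }y\in\prod_iZ_i\text{ and all }u,v.$$

*Lower bound.* With probability at least $1/2$, the set $R$ has density at most $\varepsilon/2$, and then $U$ has density at most $\varepsilon$. Fix such an $R$, and let $p=p(U)$.

By (5), the fraction of elements of $\Omega_i^p$ whose sample points lie in $F_U$ has expectation greater than $1/3$. So this fraction is at least $1/4$ with probability at least $1/9$, independently for each $i$. By Lemma 12 and (6), $\mathcal E_p$ has conditional probability at least $9^{-d}16^{-d}$. Hence
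$$\Pr\Big(\bigcup_p\mathcal E_p\Big)\ge\delta.\tag{7}$$

*Upper bound.* Fix $p$. Two elements of $\Omega^p$ that differ in every coordinate give independent sample tuples. A given function takes the same value outside $H$ at both with probability at most $\theta$. So the probability that any such coincidence occurs is at most $2k|\Omega^p|^2\theta<\eta$.

Fix a sample with no such coincidence, and fix the box $Y^p$. All $2k$ functions are canonical on it. We bound the probability of $\mathcal E_p$ over the choice of $R$. There are three cases.

1. *Some function has $J=\emptyset$.* It is constant on $Y^p$, so its value lies in $H$. By the definition of $U$, the event $\mathcal E_p$ is impossible.

2. *Some $J(a_u)\cup J(b_v)$ has at least two elements.* Each choice of the sets $Z_i$ gives at least $(M/16)^2$ distinct pairs, all of which must lie outside $R$. There are at most $2^{dM}$ choices. So the probability is at most $2^{dM}(1-\varepsilon/4)^{(M/16)^2}<\eta$.

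3. *Neither case holds.* Then all the sets $J(a_u)$ and $J(b_v)$ equal one singleton $\{i\}$, so all the functions are injective functions of $y_i$. Each $y_i\in Z_i$ gives $k^2$ distinct pairs. A given pair arises from at most $k$ values of $y_i$, because each $a_u$ is injective. Thus $Z_i$ gives at least $kM/16$ distinct pairs. Summing over the choices of $Z_i$, the probability is at most $2^M(1-\varepsilon/4)^{kM/16}\le2^{-M}<\eta$.

Therefore $\Pr(\mathcal E_p)<2\eta=\delta/|\mathcal C|$ for every $p\in\mathcal C$. This contradicts (7) and proves Theorem 4. ∎
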